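\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SR}{SR}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

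\begin{document}

\title{Commuting triples and the slice rank of trilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The slice rank of a trilinear form over an algebraically closed field is known to be at most twice its geometric rank. We show that the factor $2$ is not optimal: in every characteristic it can be replaced by $\frac{21}{11}$, and by $\frac95$ for the $G$-stable rank. Over perfect fields, the known factor $3$ drops to $\frac{27}{10}$. \end{abstract}

\maketitle

\section*{Introduction}
Let $T : V_1\times V_2\times V_3 \lra k$ be a trilinear form over an infinite field $k$. We compare two invariants of $T$. The first is the slice rank
\[ \SR(T) := \min\Big\{ \sum_{i=1}^3\codim U_i \ ; \ U_i \subseteq V_i \text{ subspaces with } T(U_1,U_2,U_3)=0\Big\},\]
cf.\ \cite{ST}. The second is the codimension $\GR_k(T)$ of the Zariski closure of
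\[ \cC_{12}(T) := \{ (x,y) \in V_1\times V_2 \ ; \ T(x,y,V_3)=0\}.\]
Its value for the extension of $T$ to an algebraic closure $\bar k$ is the geometric rank $\GR(T)$. For the structure tensor of a Lie algebra, this is the codimension of the commuting variety.

Kopparty, Moshkovitz and Zuiddam proved that $\GR(T)\le \SR(T)$ and asked how large the gap can be, see \cite[\S7]{KMZ}. The best upper bound so far has been
\[ \SR(T) \le 2\GR_k(T).\]
It was obtained by Cohen and Moshkovitz \cite[\S3]{CM} for algebraically closed fields (see also \cite{AKZ}), and in general by Kazhdan, Lampert and Polishchuk \cite[(1.2)]{KLP}, who follow Schmidt \cite{Sc}. By means of Derksen's $G$-stable rank $\rk^G(T)$, a fractional version of the slice rank \cite{De}, it yields $\SR(T)\le 3\GR(T)$ over perfect fields, see \cite[(3.1)]{CM}.

The factor $2$ comes from the argument that bounds the non-commutative rank of a space of matrices by twice its commutative rank. In that setting, Derksen and Makam \cite{DM} showed that it cannot be lowered. We prove that for trilinear forms it can.

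\begin{thm*} Let $T$ be a trilinear form over an infinite field $k$. Then
\[ \SR(T) \le \tfrac{21}{11}\GR_k(T) \qquad \text{and} \qquad 3\SR(T)+2\rk^G(T) \le 9\GR_k(T).\] \end{thm*}

\noindent
We do not determine the optimal constant. The multiplication tensor of the octonions, whose geometric rank is discussed by Dole\v{z}\'alek, Pielasa and Wu in \cite[Ex.16]{DPW}, has slice rank $8$ and geometric rank $5$. Over an algebraically closed field, the supremum of $\SR(T)/\GR(T)$ therefore lies between $\frac85$ and $\frac{21}{11}$.

The second inequality has consequences for finite fields, where $\AR(T)$ denotes the analytic rank, and for forms that are semistable under $\SL(V_1)\times\SL(V_2)\times\SL(V_3)$.

\begin{cor*} Let $T$ be a trilinear form over a perfect field $k$, which may be finite.
\begin{enumerate}
\item $\rk^G(T)\le \frac95\GR(T)$ and $\SR(T) \le \frac{27}{10}\GR(T)$.
\item If $k=\FF_q$ with $q>2$, then $\SR(T) \le \frac{27}{10}(1-\log_q2)^{-1}\AR(T)$.
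\item If $T$ is semistable of format $n\times n\times n$, then $\GR(T) \ge \frac{5n+3}{9}$.
\end{enumerate} \end{cor*}

\noindent
The constant in (2) is less than $3$ for $q>2^{10}$; the optimality of $3$ in this comparison was left open in \cite{MZ}. Part (3) gives the exact minimal geometric rank of a complex semistable form for all $n\le 9$.

The earlier proofs use a tangent space at one vector of small rank. We use three vectors that annihilate each other in pairs. Such a triple provides three decompositions of $T$ and a fourth, fractional one, and a dimension count shows that they cannot all be expensive. For a minimal counterexample, we then average the fractional decompositions over all triples.

Sections \ref{S:Pre} and \ref{S:We} contain the tools concerning dimensions and weights. The two inequalities are proved in Sections \ref{S:Ct} and \ref{S:Sr}, and the applications in Section \ref{S:Ap}. Vector spaces have finite dimension, and $k$ is infinite unless we say otherwise.

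\section{Preliminaries}\label{S:Pre}
We give a $k$-vector space $V$ and its subsets the Zariski topology. The dimension of a non-empty subset $X \subseteq V$ is the Krull dimension of its ring of polynomial functions, or equivalently the dimension of its closure in $V\otimes_k\bar k$. Irreducible subsets are non-empty, but need not be closed.

The tangent space $\Theta_x(X) \subseteq V$ at $x \in X$ is the common kernel of the differentials at $x$ of the polynomials vanishing on $X$. If $X$ is irreducible, then $\codim \Theta_x(X) \le \codim X$.

The three lemmas of this section are known. For the first two, see \cite[(3.1)]{KMZ} and \cite[\S2]{KLP}, as well as \cite[(1.3)]{Fa} in the case of Lie algebras. For the third, see \cite[(3.4)]{CM}.

\begin{Lemma} \label{Pre1} Let $X \subseteq V$ be irreducible, $\varphi : V \lra \Hom_k(W,W')$ be linear, and put $r:=\max_{x \in X}\rk\varphi(x)$.
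\begin{enumerate}
\item The set
\[ E := \{(x,w) \in X\times W \ ; \ \rk\varphi(x)=r, \ \varphi(x)w=0\}\]
is irreducible of codimension $\codim X+r$ in $V\times W$.
\item If $Y \subseteq V\times W$ is irreducible, projects onto $X$, and satisfies $\varphi(x)w=0$ for all $(x,w)\in Y$, then $\codim Y \ge \codim X+r$.
\end{enumerate} \end{Lemma}

\begin{proof} (1) Let $\Delta$ be an $(r\times r)$-minor of $\varphi$ that is not identically zero on $X$, and let $X_\Delta\subseteq X$ be the set where it does not vanish. Cramer's rule identifies the part of $E$ above $X_\Delta$ with $X_\Delta\times k^{\dim W-r}$. As $k$ is infinite, this set is irreducible of dimension $\dim X+\dim W-r$. These open parts cover $E$, and any two of them meet. The claim follows.

(2) The points of $Y$ with $\rk\varphi(x)=r$ form a dense subset of $Y$ that is contained in $E$. \end{proof}

From now on, $T$ is a trilinear form on $V_1\times V_2\times V_3$ and $\{i,j,\ell\}=\{1,2,3\}$. We write the arguments of $T$ in any convenient order. For $x \in V_i$, let $\rk(x)$ be the rank of the bilinear form $T(x,\cdot,\cdot)$, and put
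\[ C_j(x) := \{ y \in V_j \ ; \ T(x,y,V_\ell)=0\}.\]
Both $C_j(x)$ and $C_\ell(x)$ have codimension $\rk(x)$. We write $\rk(X):=\max_{x \in X}\rk(x)$ for a non-empty subset $X \subseteq V_i$, and
\[ \cC_{ij}(T) := \{(x,y) \in V_i\times V_j \ ; \ y \in C_j(x)\}.\]

\begin{Lemma} \label{Pre2} For all $i\ne j$, we have
\[ \GR_k(T) = \codim \cC_{ij}(T) = \min\{ \codim X+\rk(X) \ ; \ X \subseteq V_i \text{ irreducible}\}.\] \end{Lemma}

\begin{proof} By Lemma \ref{Pre1}(1), $\codim\cC_{ij}(T)$ is at most the minimum. Applying Lemma \ref{Pre1}(2) to the irreducible components of $\cC_{ij}(T)$ gives the reverse inequality. The minimum does not involve $j$, while $\codim\cC_{ij}(T)$ is symmetric in $i$ and $j$. Hence all these numbers agree. \end{proof}

\begin{Lemma} \label{Pre3} Let $X \subseteq V_i$ be irreducible, and let $x \in X$ satisfy $\rk(x)=\rk(X)$. Then
\[ T(\Theta_x(X),C_j(x),C_\ell(x))=0.\]
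In particular, $\SR(T) \le \codim X+2\rk(X)$. \end{Lemma}

\begin{proof} Put $r:=\rk(x)$. Choose $y_1,\ldots,y_r \in V_j$ and $z_1,\ldots,z_r \in V_\ell$ with $T(x,y_a,z_b)=\delta_{ab}$, and let $y_0 \in C_j(x)$ and $z_0 \in C_\ell(x)$. The polynomial
\[ v \mapsto \det\big(T(v,y_a,z_b)\big)_{0\le a,b\le r}\]
vanishes on $X$. Its differential at $x$ is $v \mapsto T(v,y_0,z_0)$, which therefore vanishes on $\Theta_x(X)$. \end{proof}

\section{Weightings}\label{S:We}
In this section, the field $k$ is arbitrary.

\subsection{The $G$-stable rank}
A basis $\cB$ of $V$ and a function $w : \cB \lra \RR$ define a filtration
\[ V^{\le a} := \langle e \in \cB \ ; \ w(e)\le a\rangle \qquad (a \in \RR).\]
Any basis from which the filtration arises in this way is called \emph{adapted}. The multiset of \emph{weights} $w(e)$ depends only on the filtration. By the Bruhat decomposition, any two filtrations of $V$ have a common adapted basis.

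A \emph{weighting} $w$ consists of one such filtration on each of $V_1,V_2,V_3$. We denote the sum of all its weights by $|w|$. The weighting is \emph{admissible} if
\[ T(V_1^{\le a_1},V_2^{\le a_2},V_3^{\le a_3})=0 \quad \text{whenever} \quad a_1+a_2+a_3<1.\]
In adapted bases, this says that $T(e_1,e_2,e_3)\ne 0$ implies $w(e_1)+w(e_2)+w(e_3)\ge 1$. Admissibility is thus preserved by increasing weights, and by forming convex combinations in common adapted bases. We put
\[ \rk^G(T) := \inf\{ |w| \ ; \ w \text{ is admissible with non-negative weights}\}.\]
For perfect $k$, this is the $G$-stable rank of $T$, see \cite[(2.4)]{De}. The next result is \cite[(3.7),(4.9)]{De}; its proof goes back to Lov\'asz's rounding of fractional covers of tripartite hypergraphs.

\begin{Lemma} \label{We1} We have $\rk^G(T) \le \SR(T) \le \frac32\rk^G(T)$. \end{Lemma}

\begin{proof} If $T(U_1,U_2,U_3)=0$, we assign weight $0$ to $U_i$ and weight $1$ to a complement. This proves the first inequality.

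Let $w$ be admissible and non-negative. Pick $s \in [0,1)$ uniformly at random and set
\[ (t_1,t_2,t_3) := \begin{cases} \frac23(s,\ s+\frac12,\ 1-2s) & s<\frac12,\\ \frac23(s,\ s-\frac12,\ 2-2s) & s \ge \frac12. \end{cases}\]
Then $t_1+t_2+t_3=1$, and each $t_i$ is uniformly distributed on $[0,\frac23]$. If $U_i\subseteq V_i$ is spanned by the basis vectors of weight $<t_i$, then $T(U_1,U_2,U_3)=0$. A basis vector $e$ of $V_i$ lies outside $U_i$ with probability at most $\frac32w(e)$. Hence the expectation of $\sum_i\codim U_i$ is at most $\frac32|w|$. \end{proof}

\subsection{Averaging}
Given a weighting $v$ and a subspace $U \subseteq V_i$, let $v(V_i/U)$ be the sum of the weights of the filtration induced on $V_i/U$. If an adapted basis of $V_i$ contains a basis of $U$, this is the sum of the weights of its remaining vectors.

The following lemma allows negative weights to cancel positive ones, provided the weighting can be moved into general position. It rests on the convexity that underlies Kempf's theory of instability \cite{Ke}, and its proof is a descent argument of Frank--Wolfe type.

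\begin{Lemma} \label{We2} Let $R>0$ and $\beta_1,\beta_2,\beta_3\ge 0$. Suppose that for any finite sets $\cU_i$ of subspaces of $V_i$ $(1\le i\le 3)$, there is an admissible weighting $v$ with weights in $[-R,R]$ such that
\[ v(V_i/U) \le \beta_i \qquad \text{for all } i \text{ and all } U \in \cU_i.\]
Then $\rk^G(T) \le \beta_1+\beta_2+\beta_3$. \end{Lemma}

\begin{proof} Put $\beta:=\beta_1+\beta_2+\beta_3$ and $D:=\sum_i\dim V_i$, and fix $\eta>0$. Let $\phi : \RR\lra\RR$ be the convex function with $\phi(0)=0$ and
\[ \phi'(a) = \min\{1,\max\{a,0\}/\eta\}.\]
For all $a,h \in \RR$, it satisfies
\begin{equation}\label{E:phi}
\max\{a,0\}-\eta \le \phi(a) \le a\phi'(a), \qquad \phi(a+h) \le \phi(a)+h\phi'(a)+\frac{h^2}{2\eta}.
\end{equation}
Let $\mathcal W$ be the set of admissible weightings with weights in $[-R,R]$, which is non-empty by assumption. For $w \in \mathcal W$ we put $\Phi(w):=\sum_e\phi(w(e))$, the sum running over adapted bases of all three spaces. Let $m:=\inf_{w \in \mathcal W}\Phi(w)\ge 0$. Replacing negative weights by $0$ and using \eqref{E:phi}, we get
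\[ \rk^G(T) \le m+D\eta.\]
As $\eta$ is arbitrary, it suffices to show that $m\le\beta$.

Let $w \in \mathcal W$, and let $\cU_i$ be the set of terms $V_i^{\le a}$ of its filtration of $V_i$. Take $v \in \mathcal W$ as in the hypothesis, and choose bases adapted to both $w$ and $v$. For $0\le s<1$, we have $\phi'(w(e))>s$ if and only if $w(e)>s\eta$. Therefore
\[ \sum_e\phi'(w(e))\,v(e) = \int_0^1 \sum_{i=1}^3 v\big(V_i/V_i^{\le s\eta}\big)\,ds \le \beta.\]
For $0<t<1$, the weighting $(1-t)w+tv$ belongs to $\mathcal W$. By \eqref{E:phi},
\begin{align*}
m &\le \Phi(w)+t\sum_e\phi'(w(e))\big(v(e)-w(e)\big)+\frac{2DR^2t^2}{\eta}\\
  &\le (1-t)\Phi(w)+t\beta+\frac{2DR^2t^2}{\eta}.
\end{align*}
Taking the infimum over $w$ gives $m \le \beta+2DR^2t/\eta$. We now let $t$ tend to $0$. \end{proof}

\section{Commuting triples}\label{S:Ct}
We call $p=(x_1,x_2,x_3) \in V_1\times V_2\times V_3$ a \emph{commuting triple} if $(x_i,x_j) \in \cC_{ij}(T)$ for all $i\ne j$. To such a triple we attach the subspaces
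\begin{align*}
A_i(p) &:= C_i(x_j)\cap C_i(x_\ell),\\
B_i(p) &:= \{ x \in V_i \ ; \ T(x,A_j(p),A_\ell(p))=0\}
\end{align*}
of $V_i$. In this section and the next, we write $g:=\GR_k(T)$. The projections onto $V_i$ and $V_i\times V_j$ are denoted by $\pr_i$ and $\pr_{ij}$.

\subsection{A dimension count}

\begin{Proposition} \label{Ct1} There is an irreducible set $S$ of commuting triples $p=(x_1,x_2,x_3)$ on which the numbers
\[ r_i:=\rk(x_i) \qquad \text{and} \qquad n_i:=\codim A_i(p)\]
are constant, and which has the properties below. Here $X_i:=\pr_i(S)$ and $c_i:=\codim X_i$.
\begin{enumerate}
\item $c_1+r_1=c_2+r_2=g$.
\item $n_3 \le g$.
\item $c_3+r_3 \le g+n_3-n_i$ for $i \in \{1,2\}$.
\item $A_3(p) \subseteq \overline{X_3}$ for all $p \in S$.
\item $A_i(p) \subseteq B_i(p)$ and $\codim B_i(p) \le c_i$ for all $p \in S$ and all $i$.
\end{enumerate} \end{Proposition}

\begin{proof} The space $A_i(p)$ is the kernel of
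\[ \varphi_i(x_j,x_\ell) : V_i \lra V_\ell^\ast\oplus V_j^\ast \ \ ; \ \ x \mapsto \big(T(x,x_j,\cdot),\,T(x,\cdot,x_\ell)\big),\]
a map which depends linearly on $(x_j,x_\ell)$. Let $Z$ be an irreducible component of $\cC_{12}(T)$ of codimension $g$, and let $n_3$ be the maximal rank of $\varphi_3$ on $Z$. Applied to $Z$ and $\varphi_3$, Lemma \ref{Pre1}(1) provides an irreducible set $E$ of commuting triples of codimension $g+n_3$. Let $S \subseteq E$ be the dense open subset on which all the ranks $\rk(x_i)$ and $\rk\varphi_i(x_j,x_\ell)$ are maximal. Then $\codim S=g+n_3$, and $\pr_{12}(S)$ is dense in $Z$.

(1) For $i \in \{1,2\}$, Lemmas \ref{Pre2} and \ref{Pre1}(2) give
\[ g \le c_i+r_i \le \codim\pr_{12}(S) = g.\]

(2) Let $p \in S$. The map $(x,y) \mapsto T(x,y,\cdot)$ vanishes on $Z$, so its differential
\[ V_1\oplus V_2 \lra V_3^\ast \ \ ; \ \ (a,b) \mapsto T(a,x_2,\cdot)+T(x_1,b,\cdot)\]
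vanishes on $\Theta_{(x_1,x_2)}(Z)$ and has rank at most $g$. This differential is the transpose of $\varphi_3(x_1,x_2)$, whose rank is $n_3$.

(3) We apply Lemma \ref{Pre1}(2) first to $S \lra \pr_{23}(S)$ and then to $\pr_{23}(S)\lra X_3$. This yields
\[ g+n_3 = \codim S \ge \codim\pr_{23}(S)+n_1 \ge c_3+r_3+n_1.\]
For $i=2$, one uses $\pr_{13}$ instead.

(4) The set $\{(x_1,x_2)\}\times A_3(p)$ lies in $E \subseteq \overline S$.

(5) Since $A_j(p) \subseteq C_j(x_i)$ and $A_\ell(p) \subseteq C_\ell(x_i)$, Lemma \ref{Pre3} shows that $\Theta_{x_i}(X_i) \subseteq B_i(p)$. Hence $\codim B_i(p) \le c_i$.

The linear space $A_3(p)$ contains $x_3$, so (4) implies $A_3(p) \subseteq \Theta_{x_3}(X_3) \subseteq B_3(p)$. Thus $T(A_1(p),A_2(p),A_3(p))=0$, which means that $A_i(p)\subseteq B_i(p)$ for every $i$. \end{proof}

We fix such a set $S$, retain the above notation, and put
\[ \sigma := \sum_{i=1}^3(n_i+c_i).\]

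\begin{Lemma} \label{Ct2} We have
\[ 3\SR(T) \le \sum_{i=1}^3(c_i+2r_i) \le 9g-\sigma.\] \end{Lemma}

\begin{proof} The first inequality follows from Lemma \ref{Pre3}. Parts (1) and (3) of Proposition \ref{Ct1} give
\begin{align*}
c_1+2r_1 &= 2g-c_1,\\
c_2+2r_2 &= 2g-c_2,\\
c_3+2r_3 &\le 2g+2n_3-n_1-n_2-c_3.
\end{align*}
The right-hand sides add up to $6g+3n_3-\sigma$, and $n_3\le g$ by part (2). \end{proof}

\subsection{The weighting of a triple}
For $p \in S$, let $u_p$ be the weighting given by the flags
\[ A_i(p) \subseteq B_i(p) \subseteq V_i,\]
whose successive quotients $A_i(p)$, $B_i(p)/A_i(p)$ and $V_i/B_i(p)$ receive the weights $0$, $\frac12$ and $1$.

\begin{Lemma} \label{Ct3} The weighting $u_p$ is admissible, and every subspace $U \subseteq V_i$ satisfies
\[ u_p(V_i/U) \le \tfrac12\codim\big(U+A_i(p)\big)+\tfrac12c_i.\]
In particular, $2\rk^G(T) \le \sigma$. \end{Lemma}

\begin{proof} If three numbers from $\{0,\frac12,1\}$ have sum less than $1$, then two of them are $0$ and the third is at most $\frac12$. Admissibility thus amounts to $T(B_i(p),A_j(p),A_\ell(p))=0$ for all $i$, which holds by definition. Moreover,
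\[ u_p(V_i/U) = \tfrac12\codim\big(U+A_i(p)\big)+\tfrac12\codim\big(U+B_i(p)\big),\]
so the estimate follows from Proposition \ref{Ct1}(5). Taking $U=(0)$ and summing over $i$, we obtain $2|u_p|\le\sigma$. \end{proof}

\begin{Theorem} \label{Ct4} We have
\[ 3\SR(T)+2\rk^G(T) \le 9\GR_k(T).\]
In particular, $\rk^G(T) \le \frac95\GR_k(T)$. \end{Theorem}

\begin{proof} Add the inequalities $3\SR(T)\le 9g-\sigma$ and $2\rk^G(T)\le\sigma$ of Lemmas \ref{Ct2} and \ref{Ct3}. The second claim follows from $\rk^G(T)\le\SR(T)$. \end{proof}

\section{The slice rank}\label{S:Sr}
In combination with Lemma \ref{We1}, Theorem \ref{Ct4} only gives $\SR(T) \le \frac{27}{13}g$. To get below $2g$, we need a better estimate for $\rk^G(T)$ when $T$ is a minimal counterexample.

For a subspace $U \subseteq V_i$, let $T|_U$ be the restriction of $T$ to $U\times V_j\times V_\ell$. The definition of the slice rank implies
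\begin{equation}\label{E:res}
\SR(T) \le \codim U+\SR(T|_U).
\end{equation}
Given $\rho>0$, we call $T$ \emph{$\rho$-critical} if
\[ \GR_k(T|_U) \ge \GR_k(T)-\frac{\codim U}{\rho}\]
for every $i$ and every subspace $U \subseteq V_i$.

\begin{Proposition} \label{Sr1} Suppose that $T$ is $\rho$-critical for some $\rho>\frac32$. Then
\[ \Big(1-\frac{3}{2\rho}\Big)\rk^G(T) \le 6g-3\SR(T).\] \end{Proposition}

\begin{proof} Put $j(1):=2$ and $j(2):=j(3):=1$, as well as
\[ \alpha := \frac{1}{2\rho}<\frac13 \qquad \text{and} \qquad \varepsilon_i := \tfrac12\big(n_i-r_{j(i)}+c_i\big).\]
The space $A_i(p)$ has codimension $n_i-r_{j(i)}$ in $C_i(x_{j(i)})$. In particular, $\varepsilon_i\ge 0$.

\medskip
(a) \emph{For every subspace $U \subseteq V_i$, there is a non-empty open subset $S_U \subseteq S$ such that $u_p(V_i/U) \le \alpha\codim U+\varepsilon_i$ for all $p \in S_U$.}

\smallskip\noindent
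Write $j:=j(i)$. For $p=(x_1,x_2,x_3) \in S$, the rank of $x_j$ with respect to the form $T|_U$ equals
\[ \dim U/\big(U\cap C_i(x_j)\big) = r_j-\codim\big(U+C_i(x_j)\big).\]
Let $S_U$ be the open subset of $S$ where this rank attains its maximum, $r_j-\delta$ say. We apply Lemma \ref{Pre2} to $T|_U$ and $X_j\subseteq V_j$. Since $T$ is $\rho$-critical and $j \in \{1,2\}$, Proposition \ref{Ct1}(1) gives
\[ g-\frac{\codim U}{\rho} \le \GR_k(T|_U) \le c_j+r_j-\delta = g-\delta.\]
Hence $\delta \le 2\alpha\codim U$. For $p \in S_U$ we conclude that
\[ \codim\big(U+A_i(p)\big) \le \delta+n_i-r_j \le 2\alpha\codim U+n_i-r_j,\]
and (a) follows from Lemma \ref{Ct3}.

\medskip
(b) \emph{We have $(1-3\alpha)\rk^G(T) \le \varepsilon_1+\varepsilon_2+\varepsilon_3$.}

\smallskip\noindent
Let $v_p$ be obtained from $u_p$ by replacing each weight $a$ with $\frac{a-\alpha}{1-3\alpha}$. Three old weights have sum at least $1$ if and only if the new ones do, so $v_p$ is admissible. Its weights are bounded independently of $p$. By (a),
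\[ v_p(V_i/U) = \frac{u_p(V_i/U)-\alpha\codim U}{1-3\alpha} \le \frac{\varepsilon_i}{1-3\alpha} \qquad \text{for all } p \in S_U.\]
As $S$ is irreducible, finitely many of the sets $S_U$ always have a common point. Lemma \ref{We2} thus applies with $\beta_i:=\varepsilon_i/(1-3\alpha)$ and proves (b).

\medskip
For $j \in \{1,2\}$, Lemma \ref{Pre3} gives $\SR(T) \le c_j+2r_j=g+r_j$. Together with Lemma \ref{Ct2}, this shows that
\begin{align*}
2(\varepsilon_1+\varepsilon_2+\varepsilon_3) &= \sigma-2r_1-r_2\\
&\le \big(9g-3\SR(T)\big)-3\big(\SR(T)-g\big) = 12g-6\SR(T).
\end{align*}
Inserting this into (b) completes the proof. \end{proof}

\begin{Theorem} \label{Sr2} Every trilinear form $T$ over an infinite field $k$ satisfies
\[ \SR(T) \le \tfrac{21}{11}\GR_k(T).\] \end{Theorem}

\begin{proof} We put $\rho:=\frac{21}{11}$ and use induction on $\sum_i\dim V_i$.

If $T$ is not $\rho$-critical, there is a subspace $U \subseteq V_i$ with $\GR_k(T|_U)<g-\codim U/\rho$. It is necessarily proper. By \eqref{E:res} and the inductive hypothesis,
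\[ \SR(T) \le \codim U+\rho\GR_k(T|_U) < \rho g.\]

Now let $T$ be $\rho$-critical. Since $1-\frac{3}{2\rho}=\frac{3}{14}$, Lemma \ref{We1} and Proposition \ref{Sr1} yield
\[ \tfrac17\SR(T) \le \tfrac{3}{14}\rk^G(T) \le 6g-3\SR(T).\]
Hence $22\SR(T) \le 42g$. \end{proof}

For completeness, we verify the lower bound mentioned in the introduction.

\begin{Example} (cf.\ \cite[Ex.16]{DPW}) Let $k$ be algebraically closed, and let $\OO$ be the octonion algebra over $k$, with norm $N$ and polar form $\langle\ ,\ \rangle$. We claim that
\[ T_\OO(x,y,z):=\langle xy,z\rangle\]
has slice rank $8$ and geometric rank $5$.

If $N(a)\ne 0$, then left and right multiplication by $a$ are bijective. In view of $\langle xy,z\rangle=\langle y,\bar xz\rangle$, inserting $a$ into any argument of $T_\OO$ leaves a non-degenerate bilinear form. Suppose that $T_\OO(U_1,U_2,U_3)=0$ with $\sum_i\codim U_i\le 7$. Then some $U_i$ has dimension at least $6$. Since $N$ vanishes on no subspace of dimension greater than $4$, this space contains an element $a$ as above. The other two codimensions then add up to at least $8$, a contradiction. Hence $\SR(T_\OO)=8$.

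If $N(x)=0$, then $N$ vanishes on $x\OO$, so that $\rk(x)\le 4$. Applying Lemma \ref{Pre2} to the quadric $N=0$ gives $\GR(T_\OO)\le 5$. Theorem \ref{Sr2} forces equality. \end{Example}

\section{Applications}\label{S:Ap}

\subsection{Perfect and finite fields}

\begin{Corollary} \label{Ap1} If $k$ is a perfect field, possibly finite, then
\[ \rk^G(T) \le \tfrac95\GR(T) \qquad \text{and} \qquad \SR(T) \le \tfrac{27}{10}\GR(T).\] \end{Corollary}

\begin{proof} By \cite[(2.5)]{De}, the $G$-stable rank of a form over a perfect field does not change under extension of scalars to $\bar k$. The first inequality thus follows from Theorem \ref{Ct4} over $\bar k$, and the second from Lemma \ref{We1} over $k$. \end{proof}

The analytic rank of a form $T$ over $\FF_q$ is
\[ \AR(T) := \dim V_1+\dim V_2-\log_q|\cC_{12}(T)|.\]

\begin{Corollary} \label{Ap2} Let $T$ be a trilinear form over $\FF_q$.
\begin{enumerate}
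\item If $q>2$, then $\SR(T) \le \frac{27}{10}(1-\log_q2)^{-1}\AR(T)$.
\item Let $\epsilon>0$. If $q$ is sufficiently large in terms of $\epsilon$ and the dimensions of the $V_i$, then $\SR(T) \le \frac{21}{11}\AR(T)+\epsilon$.
\end{enumerate} \end{Corollary}

\begin{proof} (1) Combine Corollary \ref{Ap1} with the inequality $(1-\log_q2)\GR(T) \le \AR(T)$ of \cite[\S4]{CM}.

(2) Otherwise there are counterexamples $T_m$ of one fixed format over fields $\FF_{q_m}$ with $q_m\to\infty$. Their ultraproduct along a non-principal ultrafilter is a form $T$ over an infinite field $k$. By \L o\'s's theorem, $\SR(T_m)=\SR(T)$ for almost all $m$, in the sense of the ultrafilter.

Choose finitely many generators of the vanishing ideal of $\cC_{12}(T)$. Over $\bar k$ they define a variety of codimension $g:=\GR_k(T)$. We represent them by polynomials of bounded degree over the fields $\FF_{q_m}$. For almost all $m$, these polynomials vanish on $\cC_{12}(T_m)$. They also define a variety $Y_m$ of codimension $g$, since the dimension is a constructible function of the coefficients.

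The bound on the degrees gives $|Y_m(\FF_{q_m})| \le Mq_m^{\dim Y_m}$ with $M$ independent of $m$. Hence $g \le \AR(T_m)+\log_{q_m}M$, and Theorem \ref{Sr2} yields
\[ \SR(T_m) \le \tfrac{21}{11}\big(\AR(T_m)+\log_{q_m}M\big)\]
for almost all $m$. This contradicts the choice of the $T_m$. \end{proof}

\subsection{Semistable forms}
Suppose that $k$ is perfect and that $\dim V_i=n\ge 1$ for all $i$. According to \cite[(2.6)]{De}, the form $T$ is semistable under $\SL(V_1)\times\SL(V_2)\times\SL(V_3)$ if and only if $\rk^G(T)=n$.

\begin{Proposition} \label{Ap3} If $T$ is semistable of format $n\times n\times n$, then
\[ \GR(T) \ge \frac{5n+3}{9}.\] \end{Proposition}

\begin{proof} We may assume that $k=\bar k$, and we use the notation of Section \ref{S:Ct}. If $X_i=\{0\}$ for some $i \in \{1,2\}$, then $g \ge c_i=n$. If $X_3=\{0\}$, then parts (2) and (4) of Proposition \ref{Ct1} give $g \ge n_3=n$. In both cases $9g \ge 5n+3$.

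Otherwise there is $p=(x_1,x_2,x_3)\in S$ with three non-zero entries. Fix $i$. The space
\[ L := \{ x \in V_i \ ; \ T(x,C_j(x_i),C_\ell(x_i))=0\}\]
contains $x_i$ and has codimension at most $c_i$, by Lemma \ref{Pre3}. We give the flag $kx_i \subseteq L \subseteq V_i$ the weights $0,\frac12,1$, and each of the flags $C_j(x_i) \subseteq V_j$ and $C_\ell(x_i) \subseteq V_\ell$ the weights $0,\frac12$. This weighting is admissible, because
\[ T(x_i,C_j(x_i),V_\ell)=T(x_i,V_j,C_\ell(x_i))=T(L,C_j(x_i),C_\ell(x_i))=0.\]
It follows that $n=\rk^G(T) \le \frac12(n-1+c_i)+r_i$, that is, $n+1 \le c_i+2r_i$. Lemma \ref{Ct3} gives $2n\le\sigma$, so that Lemma \ref{Ct2} implies $3(n+1) \le 9g-2n$. \end{proof}

\begin{Remark} Let $k=\CC$. The product $xyz$, the determinant on $(\CC^3)^3$, and $T_\OO$ have $n=1,3,8$ and geometric ranks $1,2,5$, respectively. In the standard bases, the $n$ singular values of each flattening coincide, so these forms are semistable by \cite[\S1.4]{De}. In particular, the constant $\frac95$ in Theorem \ref{Ct4} cannot be lowered below $\frac85$.

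Both $\GR$ and $\rk^G$ are additive under direct sums, see \cite{KMZ,De}. Sums of the three forms thus provide a semistable form of geometric rank $\lceil 5n/8\rceil$ for every $n$. By Proposition \ref{Ap3}, this value is the least possible for $n\le 9$ and for $n \in \{11,14,16\}$. We do not know whether it is the least possible for all $n$. \end{Remark}

\end{document}
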